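\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Hr}{H_{\rm r}}
\newcommand{\Hu}{H_{\rm u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniqueness and non-uniqueness of the\\ Mori--Zwanzig orthogonal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
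We study the orthogonal dynamics of the Mori--Zwanzig formalism for Hamiltonian systems, with Zwanzig's conditional expectation as projection. Weak solutions were constructed by Givon, Hald and Kupferman in 2005, and their uniqueness has remained open. Treating the equation as a dissipative Hamiltonian differential-algebraic equation, we show that uniqueness fails in general: for a bounded analytic perturbation of three harmonic oscillators, not even the memory kernel is determined. We prove that the orthogonal dynamics is a unique unitary group if the resolved variables are invariant under time reversal. The same holds for resolved positions and momenta under a growth condition on the forces, whose exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

The subject of this paper is the linear evolution equation
\begin{equation}\label{eq:od}
 \dot f(t)=\cQ\cL f(t),\qquad f(0)=f_0\in\ker\cP .
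\end{equation}
Here $\cL$ is the Liouville operator of a Hamiltonian system, $\cP$ is the conditional expectation of the Gibbs measure given some \emph{resolved variables}, and $\cQ=I-\cP$. Equation \eqref{eq:od} is called the \emph{orthogonal dynamics}. It underlies the Mori--Zwanzig formalism \cite{Zwa61,Mor65}, a standard tool of statistical mechanics and model reduction, see e.g.\ \cite{CHK02,HEVD10}. There the evolution of a resolved observable $a$ is formally written as the generalized Langevin equation
\begin{equation}\label{eq:gle}
 \frac{d}{dt}e^{t\cL}a=e^{t\cL}\cP\cL a+\int_0^te^{(t-\tau)\cL}\cP\cL f(\tau)\,d\tau+f(t),
\end{equation}
where the noise $f$ solves \eqref{eq:od} with $f_0=\cQ\cL a$. The correlations $\ip{f(t)}{\cQ\cL b}$, with $a,b$ resolved, form the \emph{memory kernel}. Noise and memory are therefore defined only if \eqref{eq:od} singles out one solution. Two small systems illustrate what can happen.

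\begin{example}\label{ex:hald}
A common test problem \cite{CHK02} consists of two particles of unit mass in the potential
\[
 V(q,z)=1+\tfrac12(q^2+z^2+q^2z^2).
\]
The position $q$ and its momentum $p$ are resolved. The vector field is cubic, the Gibbs measure is not Gaussian, and $\cP\cL$ is unbounded. We will see that \eqref{eq:od} is well-posed.
\end{example}

\begin{example}\label{ex:counter}
For $q\in\R$, $z\in\R^2$ and $\alpha>0$ let
\begin{gather*}
 V(q,z)=2+\tfrac12q^2+\tfrac12|z|^2+c(n(q),z),\\
 c(n,z)=\frac{z_1\cos n+z_2\sin n}{1+|z|^2},\qquad n(q)=(1+q^2)^{\alpha/2},
\end{gather*}
and resolve $(q,p)$ again. This potential is real analytic and differs from a quadratic one by at most $1/2$. All trajectories are bounded. We will see that solutions of \eqref{eq:od} are unique if and only if $\alpha\le2$.
\end{example}

For projections of finite rank, \eqref{eq:od} is well understood, see \cite{Ste68,GHK05,WZS25}. For conditional expectations, Givon, Hald and Kupferman \cite{GHK05} proved that weak solutions exist. Widder \cite{Wid26a} extended this to non-Hamiltonian systems and proved uniqueness among regular solutions, whose existence he left open. Uniqueness of weak solutions is stated as an open problem in \cite{Wid26a,WS26}. The closest result known to us is \cite{Wid26b}, which gives existence and uniqueness on Gaussian spaces for bounded vector fields and asks about unbounded ones. The vector field of a Newtonian particle system is never bounded.

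Our starting point is an idea of Mehrmann and Zwart \cite{MZ23}. They obtain generators by eliminating a variable from an abstract dissipative Hamiltonian differential-algebraic equation (adHDAE) on a larger space, and they read off well-posedness from the regularity of the associated operator pair. We apply this with the term $-\cP\cL f$ as Lagrange multiplier and obtain three results.
\begin{itemize}
\item[i)] If the resolved variables are invariant under a time reversal, then \eqref{eq:od} is well-posed, with no growth condition on the forces (Theorem~\ref{T:even}).
\item[ii)] If positions and momenta are resolved, then \eqref{eq:od} is well-posed for a class of unbounded, non-Lipschitz forces (Theorem~\ref{T:main}).
\item[iii)] In general \eqref{eq:od} is not well-posed, and different unitary solution groups have different memory kernels (Theorem~\ref{T:counter}).
\end{itemize}

Section~\ref{sec:rep} contains the setting and the adHDAE. The two positive results are proved in Section~\ref{sec:ex} and applied in Section~\ref{sec:appl}. Section~\ref{sec:non} treats Example~\ref{ex:counter}. Standard facts on skew-symmetric operators are collected in the appendix.

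\section{Representation of the orthogonal dynamics as an adHDAE}\label{sec:rep}

Let $\mathbb M$ be a product of $N$ factors, each a line or a circle, and let $\Omega\subseteq\mathbb M$ be open. On the phase space $\Gamma=\Omega\times\R^N$, with points $x=(r,v)$, we consider
\[
 H(r,v)=\tfrac12|v|^2+V(r),\qquad \cL=v\cdot\nabla_r-\nabla V\cdot\nabla_v .
\]
Masses and temperature have been scaled to one. The following holds throughout.

\begin{assumption}\label{A0}~
\begin{itemize}
\item[i)] $V\in C^\infty(\Omega)$, $V\ge1$, the sublevel sets of $V$ are compact, and $e^{-V}$ is integrable.
\item[ii)] The resolved variables are given by a map $\xi:\Gamma\to\R^k$ which is a smooth submersion on an open set $O$ of full measure.
\end{itemize}
\end{assumption}

By i) the Hamiltonian flow is complete. It induces a unitary group $e^{t\cL}$ on the real Hilbert space $\X=L^2(\Gamma,dx)$. The space $C_c^\infty(\Gamma)$ is dense and invariant, and hence a core for the skew-adjoint generator $\cL$. It follows that $D(\cL)$ consists of all $f\in\X$ for which the distribution $\cL f$ lies in $\X$.

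Multiplication by $e^{-H/2}$ identifies $L^2(e^{-H}dx)$ with $\X$ and commutes with the flow. Under this identification the conditional expectation becomes the orthogonal projection $\cP$ onto
\[
 \mathbb U=\{f\in\X\mid f=(a\circ\xi)e^{-H/2}\text{ for some measurable }a\}.
\]
On $\X_0=\ker\cP$ we define the skew-symmetric operator
\[
 \cS=\cQ\cL,\qquad D(\cS)=D(\cL)\cap\X_0 .
\]
A \emph{weak solution} of \eqref{eq:od} is a function $f\in L^2(0,T;\X_0)$ such that for every $\phi\in D(\cS)$
\begin{equation}\label{eq:weak}
 \ip{f(t)}{\phi}=\ip{f_0}{\phi}-\int_0^t\ip{f(\tau)}{\cS\phi}\,d\tau\quad\text{for almost all }t.
\end{equation}
The definition in \cite{Wid26a}, which follows \cite{GHK05}, uses time-dependent test functions. Our results hold for it too: it implies \eqref{eq:weak}, and it is satisfied by the orbits of any skew-adjoint extension of $\cS$.

We first check that $\cS$ is densely defined. For coordinate projections this is in \cite{GHK05,Wid26a}.

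\begin{lemma}\label{L:dense}
The space $C_c^\infty(\Gamma)\cap\X_0$ is dense in $\X_0$.
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(O)$ the image of $\phi e^{-H/2}dx$ under $\xi$ has a density $\pi\phi\in C_c^\infty(\xi(O))$, and $\phi\in\X_0$ if and only if $\pi\phi=0$. Choose a locally finite partition of unity $a_i\in C_c^\infty(\xi(O))$, so fine that there are $\phi_i\in C_c^\infty(O)$ with $\pi\phi_i=1$ on the support of $a_i$. Then
\[
 \phi-\sum_i\big((a_i\,\pi\phi)\circ\xi\big)\phi_i\in C_c^\infty(\Gamma)\cap\X_0 .
\]
Let $f\in\X_0$ be orthogonal to all these functions. Let $\ell_i\in L^1$ be the density of the image of $f\phi_i\,dx$, and put $\ell=\sum_ia_i\ell_i$. Then $\ip f\phi=\int\ell\,\pi\phi=\int(\ell\circ\xi)e^{-H/2}\phi\,dx$ for all $\phi\in C_c^\infty(O)$. Thus $f\in\mathbb U\cap\X_0=\{0\}$.
\end{proof}

With $\lambda=-\cP\cL f$ as a second state, \eqref{eq:od} becomes
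\begin{equation}\label{eq:dae}
 \underbrace{\begin{bmatrix}I&0\\0&0\end{bmatrix}}_{\mathcal E}\frac{d}{dt}\begin{bmatrix}f\\ \lambda\end{bmatrix}
 =\underbrace{\begin{bmatrix}\cL&\iota\\-\iota^*&0\end{bmatrix}}_{\mathcal A}\begin{bmatrix}f\\ \lambda\end{bmatrix}
\end{equation}
on $\X\oplus\mathbb U$, where $\iota:\mathbb U\to\X$ is the inclusion and $\iota^*=\cP$. This is an adHDAE of the type considered in \cite[Section 5]{MZ23}.

\subsection{Regularity of the adHDAE}

In \cite{MZ23} the pair $(\mathcal E,\mathcal A)$ is called regular if $s\mathcal E-\mathcal A$ has a bounded inverse for some $s$ in the right half-plane, and this yields a contraction semigroup on the constraint space. For \eqref{eq:dae} it would force $\cP D(\cL)=\mathbb U$. This cannot be expected, since averages of solutions of transport equations typically gain regularity \cite{GLPS88}. We therefore enlarge the multiplier space.

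Let $\X_{-1}\supset\X$ be the dual of $D(\cL)$ with its graph norm. By $\ip{\cL f}\phi=-\ip f{\cL\phi}$ the operator $\cL$ extends to a bounded map $\X\to\X_{-1}$, which generates the extension of $e^{t\cL}$ to $\X_{-1}$, see \cite[Section II.5]{EN00}. Let $\Lambda$ be the closure of $\mathbb U$ in $\X_{-1}$. By the bipolar theorem, $\Lambda$ is the annihilator of $D(\cS)$.

\begin{definition}
The adHDAE \eqref{eq:dae} is \emph{essentially regular} if for $s=1$ and $s=-1$ the system
\begin{equation}\label{eq:hom}
 sf=\cL f+\lambda,\qquad \cP f=0,\qquad (f,\lambda)\in\X\times\Lambda,
\end{equation}
has only the zero solution.
\end{definition}

\begin{theorem}\label{T:crit}
The adHDAE \eqref{eq:dae} is essentially regular if and only if the closure $\overline\cS$ is skew-adjoint. In that case the following hold.
\begin{itemize}
\item[a)] For every $f_0\in\X_0$ the only weak solution of \eqref{eq:od} is $f(t)=e^{t\overline\cS}f_0$, and $\|f(t)\|=\|f_0\|$.
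\item[b)] For $f_0\in D(\overline\cS)$ the multiplier $\lambda=\dot f-\cL f$ is continuous with values in $\Lambda$, and in $\X_{-1}$
\begin{equation}\label{eq:dyson}
 f(t)=e^{t\cL}f_0+\int_0^te^{(t-\tau)\cL}\lambda(\tau)\,d\tau .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
For $f,g\in\X_0$ and $\phi\in D(\cS)$ we have $\ip{g-\cL f}\phi=\ip g\phi+\ip f{\cS\phi}$. So $g-\cL f\in\Lambda$ if and only if $f\in D(\cS^*)$ and $-\cS^*f=g$. The solutions of \eqref{eq:hom} thus correspond to the elements of $\ker(sI+\cS^*)$. Lemmas~\ref{L:vN} and~\ref{L:uni} give the equivalence and a). If $f_0\in D(\overline\cS)$, then $f\in C^1(\R;\X_0)$ and $\dot f=-\cS^*f$, so $\lambda\in C(\R;\Lambda)$. Differentiating $\tau\mapsto e^{(t-\tau)\cL}f(\tau)$ in $\X_{-1}$ gives \eqref{eq:dyson}.
\end{proof}

The map $f\mapsto\overline\cS f-\cL f$ from $D(\overline\cS)$ to $\Lambda$ is the continuous extension of $-\cP\cL$. Hence \eqref{eq:dyson} gives \eqref{eq:gle} for every $a\in D(\cL)$ with $\cQ\cL a\in D(\overline\cS)$.

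\section{Existence and uniqueness of solutions}\label{sec:ex}

Formally, the inner product of \eqref{eq:hom} with $f$ gives $s\|f\|^2=0$. But $\lambda$ can only be applied to elements of $D(\cL)$. In this section we get around this in two different ways.

\subsection{Resolved variables that are invariant under time reversal}

The first way is a splitting into even and odd parts, as is familiar from supersymmetric Dirac operators \cite[Chapter 5]{Tha92}.

\begin{theorem}\label{T:even}
Suppose that there is a self-adjoint unitary operator $\cR$ on $\X$ which preserves $D(\cL)$ and satisfies $\cR\cL=-\cL\cR$ and $\cR\cP=\cP$. Then \eqref{eq:dae} is essentially regular.
\end{theorem}
\begin{proof}
By duality $\cR$ extends continuously to $\X_{-1}$. It fixes every element of $\mathbb U$, and hence of $\Lambda$. Let $(f,\lambda)$ solve \eqref{eq:hom} and put $f_\pm=\frac12(f\pm\cR f)$. The odd and even parts of \eqref{eq:hom} are
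\[
 sf_-=\cL f_+,\qquad sf_+=\cL f_-+\lambda .
\]
The first equation contains no multiplier and shows that $f_+\in D(\cL)$. Since $\cP\cR=\cP$, we have $\cP f_+=\cP f=0$. So $f_+\in D(\cS)$ and $\ip\lambda{f_+}=0$. The second equation now gives $s\|f_+\|^2=-\ip{f_-}{\cL f_+}=-s\|f_-\|^2$. Thus $f=0$ and $\lambda=0$.
\end{proof}

\subsection{Resolved positions and momenta}

Now we split $r=(q,z)$ and $v=(p,\eta)$, write $y=(q,p)$ and $w=(z,\eta)$, and take $\xi(x)=y$. We suppose that $\Omega=\mathbb M_1\times Z$, where $\mathbb M_1$ is the product of the factors belonging to $q$. We put $U(q)=\min_zV(q,z)$. The letter $C$ denotes positive constants that may change from place to place.

\begin{assumption}\label{A1}
There is a $\sigma\in[1,2]$ such that the following hold.
\begin{itemize}
\item[i)] For all $q$ and $E\ge1$ the set $\{z\mid V(q,z)\le E\}$ has measure at most $CE^C$.
\item[ii)] $|\nabla V|^2\le CV^{1+\sigma}$ and $|\nabla^2V|\le CV^\sigma$.
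\item[iii)] For every $q$ there is a minimizer $z_q$ of $V(q,\cdot)$ such that for all $z$
\begin{equation}\label{eq:force}
 |\nabla_qV(q,z)-\nabla_qV(q,z_q)|\le C\,U(q)^{1/2}+C\big(V(q,z)-U(q)\big)^{1/\sigma}.
\end{equation}
\end{itemize}
\end{assumption}

\begin{remark}
Conditions i) and ii) are mild, and for $\sigma=2$ they admit Lennard-Jones singularities. The real restriction is iii). It concerns only the fluctuating part of the force on the resolved particles. Its exponent $1/2$ is optimal, see Remark~\ref{R:sharp}.
\end{remark}

We introduce the potential of mean force $W$ and split $H=\Hr+\Hu$ by
\[
 e^{-W(q)}=\int e^{-V(q,z)-|\eta|^2/2}\,dw,\qquad \Hr=\tfrac12|p|^2+W,\qquad \Hu=\tfrac12|\eta|^2+V-W .
\]
For $\psi=e^{-\Hu/2}$ we have $\int\psi^2dw=1$. Hence $\cB m=m(y)\psi$ is an isometry from $L^2(dy)$ onto $\mathbb U$, with $\cB^*f=\int\psi f\,dw$ and $\cP=\cB\cB^*$. The fluctuating force is $F=\nabla W-\nabla_qV$.

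\begin{lemma}\label{L:W}
Under Assumption~\ref{A1} the function $W$ is of class $C^2$, and
\begin{itemize}
\item[a)] $|W-U|\le C\log(2U)$, \ $|\nabla W|\le CU^{3/2}$, \ $|\nabla^2W|\le CU^C$;
\item[b)] $\int_{\Hu\ge t}\psi^2dw\le CU^Ce^{-t/2}$ for $t\geq 0$;
\item[c)] $|F|\le C(U^{1/2}+|\Hu|^{1/\sigma})$ and $\int|F|^2\psi^2dw\le CU$.
\end{itemize}
\end{lemma}
\begin{proof}
By i),
\begin{equation}\label{eq:vol}
 \int e^{-(V-U)/4}dz\le C\sum_{j\ge0}e^{-j/4}(U+j+1)^C\le CU^C .
\end{equation}
On the compact set $\{z\mid V\le U+1\}\subset Z$ we have $|\nabla V|\le CU^{3/2}$, so this set contains a ball around $z_q$ of radius $C^{-1}U^{-3/2}$. These two facts give the bound on $W-U$. It follows that $\int e^{-\Hu/2}dw\le CU^C$, which implies b). Since $V-U\le\Hu+C\log(2U)$, part b) yields
\begin{equation}\label{eq:mom}
 \int(V-U)^j\psi^2dw\le C_j\log^j(2U),\qquad j>0 .
\end{equation}

By ii) the derivatives of $e^{-V}$ of order at most two are bounded by $Ce^{-V/2}$. Outside the compact projection of $\{V\le E\}$ to $Z$, their $z$-integrals are at most $Ce^{-E/4}$ by \eqref{eq:vol}, uniformly in $q$. So we may differentiate twice under the integral, and
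\[
 \nabla W=\int\nabla_qV\,\psi^2dw,\qquad \nabla^2W=\int(\nabla_q^2V-F\otimes F)\,\psi^2dw .
\]
Now a) follows from ii) and \eqref{eq:mom}. Integrating \eqref{eq:force} against $\psi^2dw$ gives $|\nabla W(q)-\nabla_qV(q,z_q)|\le CU^{1/2}$. Hence $|F|$ is bounded by the right-hand side of \eqref{eq:force}, and c) follows from a) and \eqref{eq:mom}.
\end{proof}

Direct calculation gives $\cL\Hr=p\cdot F=-\cL\Hu$, and therefore
\begin{equation}\label{eq:LB}
 \cL\cB m=\cB(p\cdot\nabla_qm-\nabla W\cdot\nabla_pm)+F\cdot(\nabla_pm+\tfrac12pm)\,\psi .
\end{equation}
By Lemma~\ref{L:W} c) we have $\cB m\in D(\cL)$ for $m\in C^1_c$. In particular, $\cQ C_c^\infty(\Gamma)\subset D(\cS)$.

The next proof uses commutators with a mollifier, as in Friedrichs \cite{Fri44} and DiPerna--Lions \cite{DL89}, and a logarithmic balance of scales in the spirit of Yudovich \cite{Yud63}. The obstacle specific to \eqref{eq:dae} is that a cut-off in $H$ violates the constraint, while a cut-off in $\Hr$ has an unbounded commutator with $\cL$. We interpolate between the two, at a level which depends on the mollification scale.

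\begin{theorem}\label{T:main}
Under Assumption~\ref{A1} the adHDAE \eqref{eq:dae} is essentially regular, and $\cQ C_c^\infty(\Gamma)$ is a core for $\overline\cS$.
\end{theorem}
\begin{proof}
Let $s=\pm1$, and let $f\in\X_0$ with $\|f\|\le1$ satisfy $\ip f{(s+\cL)\cQ\phi}=0$ for all $\phi\in C_c^\infty(\Gamma)$. By Lemma~\ref{L:vN} and Theorem~\ref{T:crit} it suffices to show that $f=0$. No constant below depends on the parameters $R$ and $\eps$.

\smallskip\noindent\emph{Step 1: The multiplier.}
Put $j=\int F\psi f\,dw$, which is locally square integrable in $y$. From \eqref{eq:LB} and $\cB^*f=0$ we obtain
\begin{equation}\label{eq:mult}
 \ip f{(s+\cL)\phi}=\int j\cdot(\nabla_pm+\tfrac12pm)\,dy,\qquad m=\cB^*\phi .
\end{equation}
This identifies the multiplier $\lambda=sf-\cL f$. By continuity, \eqref{eq:mult} holds for all $\phi$ in the Sobolev space $\mathsf H^1$ with compact support in $\Gamma$.

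\smallskip\noindent\emph{Step 2: The cut-off.}
Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,0]$, $0\le\theta'\le1$, and $\theta'=1$ on $[1,\infty)$. For $R\ge1$ put $K=R^{\sigma/2}$, so that $\sqrt R\le K\le R$, and define
\[
 \chi=\zeta\Big(\frac{\Hr+\theta(\Hu-16K)}R\Big),\qquad \chi_0=\zeta\Big(\frac{\Hr}R\Big).
\]
Both functions vanish unless $y\in Y=\{\Hr\le2R\}$, and on $Y$ we have $U+|p|^2\le CR$. Since $\theta(t)\ge t-1$, we have $H\le19R$ on the support of $\chi$. Thus $\chi\in C_c^2(\Gamma)$. Furthermore,
\[
 \cL\chi=R^{-1}\zeta'(\cdots)\big(1-\theta'(\Hu-16K)\big)\,p\cdot F .
\]
Where this is non-zero, $-C\log(2R)\le\Hu\le16K+1$, and so $|F|\le C\sqrt R$ by Lemma~\ref{L:W} c). Hence $|\cL\chi|\le C$. Since $\chi=1$ near any given compact set for large $R$, we conclude that
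\begin{equation}\label{eq:cut}
 g:=\chi f\to f\quad\text{and}\quad(\cL\chi)f\to0\qquad\text{in }\X\text{ as }R\to\infty .
\end{equation}
The function $\chi_0$ depends only on $y$, and $\chi=\chi_0$ where $\Hu\le16K$. So Lemma~\ref{L:W} b) gives
\begin{equation}\label{eq:tail}
 \|\cB^*(\chi g)\|=\|\cB^*((\chi^2-\chi_0^2)f)\|\le CR^Ce^{-4K}.
\end{equation}

We use the scaled gradient $\nabla^K=(\nabla_r,K\nabla_v)$ and the operator $\cN=-\Delta_r-K^2\Delta_v$. Their parts in the variables $y$ and $w$ are marked by subscripts. On the support of $\chi$ we have $|\nabla W|+|F|\le CR^{3/2}$ and $K|p|\le CR^{3/2}$, and hence $|\nabla^K_y\chi|\le C\sqrt R$. Also $\nabla_q\psi=\frac12F\psi$ and $\nabla_p\psi=0$. All first and second derivatives of $\Hr$ and $\Hu$ are bounded there by $CR^C$. For $\Theta=\chi\psi$ it follows that
\begin{equation}\label{eq:Theta}
 \sup_y\int|\nabla_y^K\Theta|^2dw\le CR,\qquad |\cN_y\Theta|+|\cN_w\Theta|\le CR^C\psi .
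\end{equation}

\smallskip\noindent\emph{Step 3: The transport term.}
Extend $f$, $g$ and $\Theta$ by zero to $\mathbb M\times\R^N$. For $\eps>0$ define on this space
\[
 h=(I+\eps^2\cN)^{-1}g\in\mathsf H^2,\qquad a_\eps=\eps\|\nabla^Kh\| .
\]
Then $\|h\|\le1$ and $a_\eps\le1$. On the support of $\chi$ the operator $\cL$ coincides with
\[
 \widetilde\cL=\zeta\Big(\frac{|v|^2}{38R}\Big)v\cdot\nabla_r-\zeta\Big(\frac V{19R}\Big)\nabla V\cdot\nabla_v ,
\]
where the second coefficient is extended by zero. This vector field is smooth, bounded and divergence free. Its first coefficient depends only on $v$ and has Jacobian at most $C$. The second depends only on $r$ and has Jacobian at most $CR^\sigma=CK^2$, by Assumption~\ref{A1} ii). Since $\ip u{\widetilde\cL u}=0$ for $u\in\mathsf H^1$ and $g=h+\eps^2\cN h$, we find
\begin{equation}\label{eq:transp}
 |\ip g{\cL h}|=\eps^2\big|\ip{\nabla^Kh}{[\nabla^K,\widetilde\cL]h}\big|\le C\eps^2K^2\|\nabla_rh\|\|\nabla_vh\|\le CKa_\eps^2 .
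\end{equation}

\smallskip\noindent\emph{Step 4: The multiplier term.}
Let $e^{-2K}\le\eps\le e^{-K}$. We take $\phi=\chi h$ in \eqref{eq:mult}, so that $m=\int\Theta h\,dw$, with support in $Y$. Multiply $g=h+\eps^2\cN h$ by $\Theta$ and integrate over $w$. The product rule in $y$ and integration by parts in $w$ give
\[
 \rho:=(I+\eps^2\cN_y)m=\cB^*(\chi g)-2\eps^2\int\nabla_y^K\Theta\cdot\nabla_y^Kh\,dw+\eps^2\int(\cN_y\Theta-\cN_w\Theta)h\,dw .
\]
By \eqref{eq:tail}, \eqref{eq:Theta} and $e^{-4K}\le\eps^2$,
\[
 \|m\|\le\|\rho\|\le C\sqrt R\,\eps a_\eps+CR^C\eps^2 .
\]
Let $j_R=\mathbf 1_Yj$ and $b_\eps=\eps\|\nabla_y^K(I+\eps^2\cN_y)^{-1}j_R\|$. By Lemma~\ref{L:W} c), $b_\eps\le\|j_R\|\le C\sqrt R$. Moving the derivative and the resolvent onto $j_R$ gives $|\ip{j_R}{\nabla_pm}|\le C(K\eps)^{-1}b_\eps\|\rho\|$, while $|\ip{j_R}{pm}|\le CR\|m\|$. Therefore
\begin{equation}\label{eq:multest}
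 \Big|\int j\cdot(\nabla_pm+\tfrac12pm)\,dy\Big|\le C\frac{\sqrt R}Ka_\eps b_\eps+CR^Ce^{-K}.
\end{equation}

\smallskip\noindent\emph{Step 5: Averaging over the scales.}
The left-hand side of \eqref{eq:mult} equals $s\ip gh+\ip g{\cL h}+\ip{(\cL\chi)f}h$. So \eqref{eq:transp} and \eqref{eq:multest} imply
\begin{equation}\label{eq:key}
 \ip gh\le CKa_\eps^2+C\frac{\sqrt R}Ka_\eps b_\eps+\|(\cL\chi)f\|+CR^Ce^{-K}.
\end{equation}
Put $\eps_0=e^{-K}$ and $\delta_R=\ip g{g-(I+\eps_0^2\cN)^{-1}g}$. Since $K\eps_0\to0$, the Fourier multiplier $I-(I+\eps_0^2\cN)^{-1}$ tends strongly to zero. With \eqref{eq:cut} this shows $\delta_R\to0$. For $\eps\le\eps_0$ we have $\ip gh\ge\|g\|^2-\delta_R$. Plancherel's theorem and the identity
\[
 \int_0^{\eps_1}\frac{\eps^2t}{(1+\eps^2t)^2}\frac{d\eps}\eps=\frac12\,\frac{\eps_1^2t}{1+\eps_1^2t},\qquad t\ge0,
\]
give $\int_0^{\eps_0}a_\eps^2\,d\eps/\eps=\delta_R/2$ and $\int_0^{\eps_0}b_\eps^2\,d\eps/\eps\le CR$. We integrate \eqref{eq:key} against the probability measure $d\eps/(K\eps)$ on $[e^{-2K},e^{-K}]$ and use the Cauchy--Schwarz inequality. The result is
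\[
 \|g\|^2\le C\delta_R+C\frac R{K^2}\delta_R^{1/2}+\|(\cL\chi)f\|+CR^Ce^{-K}.
\]
Since $K^2\ge R$, the right-hand side tends to zero as $R\to\infty$. Hence $f=0$.
\end{proof}

\section{Applications}\label{sec:appl}

In all examples of this section the conclusions of Theorem~\ref{T:crit} hold. We add a constant to $V$ where necessary.

\subsection{Reaction coordinates and Brownian particles}

\begin{example}
Let $\xi$ depend only on the positions, as distances, bond angles and dihedral angles do. Then Theorem~\ref{T:even} applies with $(\cR f)(r,v)=f(r,-v)$. Only Assumption~\ref{A0} is needed. This covers particles in a periodic box with Lennard-Jones interactions, with or without additional Coulomb forces, where $\Omega$ is the set of collision-free configurations.
\end{example}

\begin{example}
Let $\Omega=-\Omega$ and $V(-r)=V(r)$, as for central pair forces. Then $(\cR f)(r,v)=f(-r,v)$ also reverses time. So Theorem~\ref{T:even} applies when $\xi$ depends only on the momenta. An instance is the momentum of a Brownian particle in a Lennard-Jones fluid.
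\end{example}

\subsection{Tagged particles and anharmonic oscillators}

\begin{example}
Assumption~\ref{A1} holds for every smooth potential on a torus. It also holds on $\R^N$ if $\nabla^2V$ is bounded and $V$ grows at least like a positive power of $|r|$, because then $|\nabla V|^2\le CV$.

More generally, let $V=V_1(q)+V_2(z)+V_3(q,z)$ satisfy i) and ii) with $\sigma=2$, and let $|\nabla_qV_3|\le CV^{1/2}$. Then iii) follows from $V^{1/2}\le U^{1/2}+(V-U)^{1/2}$. This includes finite $\phi^4$ lattices. It also includes resolved particles in a periodic box which are coupled smoothly to a Lennard-Jones solvent, where $|\nabla V|\le CV^{13/12}$ and $|\nabla^2V|\le CV^{7/6}$.
\end{example}

\begin{example}
In Example~\ref{ex:hald} we have $z_q=0$ and $|\nabla V|+|\nabla^2V|\le CV$. The left-hand side of \eqref{eq:force} is $|q|z^2\le\frac12(1+q^2)z^2=V-U$. So Assumption~\ref{A1} holds with $\sigma=1$.
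\end{example}

\begin{example}
The Fermi--Pasta--Ulam--Tsingou chain has $V=1+\sum_{i=0}^Nu(r_{i+1}-r_i)$, with $r_0=r_{N+1}=0$ and $u(t)=t^2/2+t^4/4$. Resolve any proper subset of the particles. Conditions i) and ii) hold with $\sigma=1$. Let $t_i$ and $\bar t_i$ be the bond extensions at $(q,z)$ and $(q,z_q)$, and put $d_i=1+t_i^2+\bar t_i^{\,2}\le CV^{1/2}$. Since $\nabla_zV(q,z_q)=0$, Taylor's formula gives $\sum_id_i(t_i-\bar t_i)^2\le C(V-U)$. Hence
\[
 |u'(t_i)-u'(\bar t_i)|\le Cd_i|t_i-\bar t_i|\le CV^{1/4}(V-U)^{1/2}\le C(U^{1/2}+V-U),
\]
which proves iii).
\end{example}

\section{Non-uniqueness of solutions}\label{sec:non}

We return to Example~\ref{ex:counter}. The multiplier in \eqref{eq:dae} does not respect the energy surfaces of $H$. We will use this to build a wave packet whose energy grows in proportion to $n(q)$. For $\alpha>2$ such a packet reaches infinity in finite time. During the construction we complexify all spaces.

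The function $c(n,\cdot)$ arises from $c(0,\cdot)$ by a rotation through the angle $n$. Hence $W(q)-q^2/2$ is constant, and $\cP=\cB\cB^*$ with $\psi=\psi(n(q),w)$, where
\[
 \psi(n,w)=C_0\exp\big(-\tfrac14|w|^2-\tfrac12c(n,z)\big)
\]
and $C_0$ does not depend on $n$. We put $\psi_\kappa(n,w)=e^{-i\kappa c(n,z)}\psi(n,w)$ and define the entire function
\[
 \gamma(\omega,\kappa)=\int_0^{2\pi}e^{i\omega\tau}\int\psi_\kappa(\tau,w)\,\psi_{-\kappa}(0,w)\,dw\,d\tau .
\]
For real $\kappa$ let $\mu_j(\kappa)$, $j\in\mathbb Z$, be the squared norm of the $j$-th Fourier component of $\psi_\kappa(0,\cdot)$ with respect to the polar angle of $z$. Then $\sum_j\mu_j=1$, the inner integral equals $\sum_j\mu_je^{-ij\tau}$, and for $0<\omega<1$
\begin{equation}\label{eq:G}
 \gamma(\omega,\kappa)=-i(e^{2\pi i\omega}-1)\,G(\omega,\kappa),\qquad G(\omega,\kappa)=\sum_j\frac{\mu_j(\kappa)}{\omega-j}.
\end{equation}
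Up to a constant factor, $G$ is the Schur complement of an adHDAE of the form \eqref{eq:dae}, with the generator of rotations in place of $\cL$ and one scalar constraint. Its zeros give the modes we need.

\begin{lemma}\label{L:band}
There are a compact interval $I$ of positive length and a smooth function $\omega:I\to(0,1)$ with $\omega'<0$ and $\gamma(\omega(\kappa),\kappa)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:G}, $G$ is real-valued and analytic on $(0,1)\times\R$, and $\partial_\omega G<0$. We have $\mu_0(0)>0$ because $\psi>0$. We have $\mu_1(0)>0$ because $\int_0^{2\pi}e^{-t\cos\vartheta}\cos\vartheta\,d\vartheta<0$ for $t>0$. So $G(\cdot,0)$ decreases from $+\infty$ to $-\infty$. By the implicit function theorem, for $\kappa$ near $0$ there is a unique zero $\omega(\kappa)\in(0,1)$, and it depends smoothly on $\kappa$. Complex conjugation and the reflection $z_2\mapsto-z_2$ give $\mu_j(-\kappa)=\mu_{-j}(\kappa)=\mu_j(\kappa)$. Thus $\omega(\cdot)$ is even, and it suffices to show that it is not constant.

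If it had the constant value $\omega_0$, then the entire function $\gamma(\omega_0,\cdot)$ would vanish identically. However, $\psi_{i/2}(\tau,w)\psi_{-i/2}(0,w)=\psi(0,w)^2$, and so $\gamma(\omega_0,i/2)=\int_0^{2\pi}e^{i\omega_0\tau}d\tau\ne0$.
\end{proof}

\begin{theorem}\label{T:counter}
Consider the system of Example~\ref{ex:counter}. For $\alpha\le2$ the adHDAE \eqref{eq:dae} is essentially regular. For $\alpha>2$ it is not, and the following hold.
\begin{itemize}
\item[a)] The operator $\overline\cS$ does not generate a strongly continuous semigroup.
\item[b)] The operator $\cS$ has at least two skew-adjoint extensions. For every $f_0\in\X_0$ and $T>0$, equation \eqref{eq:od} has infinitely many weak solutions.
\item[c)] If $\cS_1\ne\cS_2$ are skew-adjoint extensions, then there are $a,b\in\cP C_c^\infty(\Gamma)$ and $t>0$ with
\[
 \ip{e^{t\cS_1}\cQ\cL a}{\cQ\cL b}\ne\ip{e^{t\cS_2}\cQ\cL a}{\cQ\cL b}.
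\]
\end{itemize}
\end{theorem}
\begin{proof}
For $\alpha\le2$ we have $|\nabla V|^2+|\nabla^2V|\le CV$, and the left-hand side of \eqref{eq:force} is at most $|n'(q)|\le CU^{1/2}$. So Theorem~\ref{T:main} applies. Now let $\alpha>2$. In Steps 1--4 we construct $f\in D(\cS^*)$ with $\operatorname{Re}\ip{\cS^*f}f\ne0$. The functions $\zeta$ and $\theta$ are those from the proof of Theorem~\ref{T:main}.

\smallskip\noindent\emph{Step 1: Constrained modes.}
Write $\cL=\cL_y+\cL_w$, where
\[
 \cL_y=p\,\partial_q-(q+n'\partial_nc)\,\partial_p,\qquad \cL_w=\eta\cdot\nabla_z-(z+\nabla_zc)\cdot\nabla_\eta .
\]
For $\kappa\in I$ and $\omega=\omega(\kappa)$ from Lemma~\ref{L:band}, put
\[
 \Psi(\kappa,n,w)=e^{i\kappa c(n,z)}\int_0^{2\pi}e^{i\omega\tau}\psi_\kappa(n+\tau,w)\,d\tau .
\]
By rotation invariance, for every $n$,
\begin{equation}\label{eq:Psi}
 \int\psi\Psi\,dw=\gamma(\omega,\kappa)=0,\qquad \int|\Psi|^2dw=|e^{2\pi i\omega}-1|^2\sum_j\frac{\mu_j(\kappa)}{(\omega-j)^2}>0 .
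\end{equation}
Each derivative of $\Psi$ in $(\kappa,w)$ is bounded by $Ce^{-|w|^2/8}$, uniformly in $n$. With $E=(p^2+q^2)/2$ and $n=n(q)$ we have
\[
 e^{i(\kappa E+\omega n)}\Psi=e^{i\kappa(E+c)}\int_n^{n+2\pi}e^{i\omega\tau}\psi_\kappa(\tau,w)\,d\tau .
\]
Since $\cL_y(E+c)=0$, it follows that
\begin{equation}\label{eq:mode}
 \cL_y\big(e^{i(\kappa E+\omega n)}\Psi\big)=p\,n'(q)\,(e^{2\pi i\omega}-1)\,e^{i(\kappa E+\omega n)}\,\psi .
\end{equation}
The right-hand side is a function of $y$ times $\psi$, so it can be absorbed by the multiplier.

\smallskip\noindent\emph{Step 2: The wave packet.}
Take a smooth function $A\neq0$ supported in the interior of $I$. For $n\ge1$ and $E\in\R$ let
\[
 \Phi(n,E,w)=\int A(\kappa)\,e^{i(\kappa E+\omega(\kappa)n)}\,\Psi(\kappa,n,w)\,d\kappa .
\]
By Plancherel's theorem and \eqref{eq:Psi},
\begin{equation}\label{eq:J}
 \iint|\Phi|^2dE\,dw=J>0,\qquad \iint(1+|w|^2)\big(|\Phi|^2+|\nabla_w\Phi|^2\big)dE\,dw\le C,
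\end{equation}
with $J$ and $C$ independent of $n$. Choose $\delta>0$ with $2\delta\le-\omega'\le1/(2\delta)$ on $I$. If $E/n\notin(\delta,1/\delta)$, then $|E+\omega'n|\ge C^{-1}(n+|E|)$. Repeated integration by parts in $\kappa$ then gives, for every $l\in\mathbb N$,
\begin{equation}\label{eq:decay}
 |\Phi(n,E,w)|\le C_l(n+|E|)^{-l}e^{-|w|^2/8}.
\end{equation}
Take $\beta_0\in C_c^\infty(0,\infty)$ with $\beta_0=1$ on $[\delta,1/\delta]$. Substituting $n=n(q)$ and $E=(p^2+q^2)/2$, we define
\[
 f=\beta\,\Phi,\qquad \beta(y)=\mathbf 1_{p>0}\,\big(1-\zeta(q/q_0)\big)\,\beta_0(E/n).
\]
Since $\alpha>2$, we can choose $q_0$ so large that on the support of $\beta$ we have $p\ge q\ge3$ and $C^{-1}q^{\alpha/2}\le p\le Cq^{\alpha/2}$. In particular $\beta$ is smooth. Since $dp=dE/p$, estimate \eqref{eq:J} yields
\[
 \|f\|^2+\|\beta\cL_w\Phi\|^2\le C\int_{q_0}^\infty q^{-\alpha/2}dq<\infty .
\]
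The function $\cL\beta$ is bounded by $Cq^C$. Outside a bounded set of $y$ it is supported where \eqref{eq:decay} holds. Thus $u:=\beta\cL_w\Phi+(\cL\beta)\Phi\in\X$. By \eqref{eq:Psi} and \eqref{eq:mode} we have $f\in\X_0$ and $\cL f=\ell(y)\psi+u$, with a smooth $\ell$ supported in the support of $\beta$.

Let $\chi_R=\zeta(q-R)$. Then $\chi_R\beta$ has compact support in $y$, and $\cQ$ commutes with functions of $y$. Therefore $\chi_Rf\in D(\cS)$ and
\begin{equation}\label{eq:SfR}
 \cS(\chi_Rf)=\chi_R\cQ u+p\chi_R'f .
\end{equation}

\smallskip\noindent\emph{Step 3: The packet lies in $D(\cS^*)$.}
We claim that
\begin{equation}\label{eq:claim}
 \ip{p\chi_R'f}\phi\to0\quad\text{as }R\to\infty,\text{ for every }\phi\in D(\cL).
\end{equation}
This is clear on the core $C_c^\infty(\Gamma)$. So it suffices to bound these functionals on the core, in the graph norm and uniformly in $R$.

Let $k=p^2/2+c$ and $M=\mathbf 1_{p>0}\,\theta(k-1)/H$. Since $|c|\le1/2$, the function $M$ vanishes for $|p|\le1$. It is therefore smooth, and $0\le M\le1$. From $\cL k=-pq+\eta\cdot\nabla_zc$ and $\cL H=0$ we get $|\cL M|\le C$. For $\phi\in C_c^\infty(\Gamma)$ the identity $\int\cL\big((1-\chi_R)M|\phi|^2\big)dx=0$ now gives
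\[
 \int p|\chi_R'|M|\phi|^2dx\le C\big(\|\phi\|^2+\|\cL\phi\|^2\big).
\]
On the support of $f$ we have $k\ge4$ and $q\le p$, and hence $M^{-1}\le C(1+|w|^2)$. By \eqref{eq:J} and $p\,dp=dE$ it follows that $\int p|\chi_R'|M^{-1}|f|^2dx\le C$. The Cauchy--Schwarz inequality gives the required bound and proves \eqref{eq:claim}.

For $\phi\in D(\cS)$ we let $R\to\infty$ in $\ip{\chi_Rf}{\cS\phi}=-\ip{\cS(\chi_Rf)}\phi$. By \eqref{eq:SfR} and \eqref{eq:claim} we obtain $f\in D(\cS^*)$ and $\cS^*f=-\cQ u$.

\smallskip\noindent\emph{Step 4: The flux at infinity.}
Since $\operatorname{Re}\ip{\cS(\chi_Rf)}{\chi_Rf}=0$, equation \eqref{eq:SfR} gives for large $R$
\[
 \operatorname{Re}\ip{\chi_R^2\cQ u}f=-\int\chi_R\chi_R'\Big(\iint\beta_0(E/n)^2|\Phi|^2dE\,dw\Big)dq .
\]
By \eqref{eq:J} and \eqref{eq:decay} the inner integral tends to $J$ as $q\to\infty$. Hence $\operatorname{Re}\ip{\cS^*f}f=-J/2\ne0$. So $\overline\cS$ is not skew-adjoint, and \eqref{eq:dae} is not essentially regular.

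\smallskip\noindent\emph{Step 5: Consequences.}
We return to real spaces and let $\mathbb K_s=\ker(sI+\cS^*)$. The reversal $(\cR f)(r,v)=f(r,-v)$ commutes with $\cP$ and anticommutes with $\cL$. It therefore maps $\mathbb K_1$ isometrically onto $\mathbb K_{-1}$. By Step 4 and Lemma~\ref{L:vN} both spaces are non-zero.

A semigroup generated by $\overline\cS$ would be isometric. Then $I-\overline\cS$ would be surjective, contradicting $\mathbb K_{-1}\ne\{0\}$. This proves a).

The isometries $\cR$ and $-\cR$ define two different skew-adjoint extensions. Their groups differ on every interval $[0,T]$. The difference of two suitable orbits is thus a non-zero weak solution with initial value zero. Adding its multiples to an orbit starting at $f_0$ proves b).

For c), note that $\cP C_c^\infty(\Gamma)\subset D(\cL)$, and put $\mathbb F=\cQ\cL\cP C_c^\infty(\Gamma)$. Let $s=\pm1$ and $g\in\mathbb K_s\cap\mathbb F^\perp$. For $\phi\in C_c^\infty(\Gamma)$, the vector $g$ is orthogonal to $(s+\cL)\cQ\phi$ and to $(s+\cL)\cP\phi$. Since $(s+\cL)C_c^\infty(\Gamma)$ is dense, $g=0$. Hence
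\begin{equation}\label{eq:detect}
 \mathbb K_{\pm1}\cap\mathbb F^\perp=\{0\}.
\end{equation}
Let $\mathcal T=(I-\cS_1)^{-1}-(I-\cS_2)^{-1}$. It vanishes on the range of $I-\cS$, and $\mathcal T^*$ vanishes on the range of $I+\cS$. So $\mathcal T$ maps into $\mathbb K_1$ and $\mathcal T^*$ maps into $\mathbb K_{-1}$. If the two memory kernels agree for all $t>0$, then the Laplace transform gives $\mathcal T\mathbb F\perp\mathbb F$. By \eqref{eq:detect}, $\mathcal T\mathbb F=\{0\}$. So $\mathcal T^*$ maps into $\mathbb F^\perp$, and \eqref{eq:detect} gives $\mathcal T^*=0$. Thus $\cS_1=\cS_2$.
\end{proof}

\begin{remark}\label{R:sharp}
For $\alpha>2$, Example~\ref{ex:counter} satisfies Assumption~\ref{A1} i) and $|\nabla V|^2+|\nabla^2V|\le CV^{\alpha-1}$. The left-hand side of \eqref{eq:force} is at most $CU^{(\alpha-1)/2}$. Taking $\alpha$ close to $2$, we see that for each $\sigma\in(1,2]$ Theorem~\ref{T:main} becomes false if $U^{1/2}$ in \eqref{eq:force} is replaced by any higher power of $U$.
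\end{remark}

\section{Conclusion and possible extensions}

The uniqueness question for Zwanzig's orthogonal dynamics has a negative answer, even for analytic Hamiltonians with compact energy surfaces and forces of polynomial growth. The answer is positive for resolved variables that are invariant under a time reversal, and for resolved positions and momenta under Assumption~\ref{A1}. In these cases the noise and the memory kernel are well-defined, and the noise is stationary.

Our theorems do not decide the case in which both positions and momenta are resolved and a Lennard-Jones singularity acts between resolved and unresolved particles, since then \eqref{eq:force} fails. We have also not treated the non-Hamiltonian systems of \cite{Wid26a,Wid26b}.

\section{Appendix on skew-symmetric operators}

Let $\cS$ be a densely defined skew-symmetric operator on a separable real Hilbert space. Let $\mathbb K_s=\ker(sI+\cS^*)$, which is the orthogonal complement of the range of $sI+\cS$.

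\begin{lemma}\label{L:vN}
The closure $\overline\cS$ is skew-adjoint if and only if $\mathbb K_1=\mathbb K_{-1}=\{0\}$. The skew-adjoint extensions of $\cS$ are in one-to-one correspondence with the linear isometries of $\mathbb K_1$ onto $\mathbb K_{-1}$. Each of these extensions generates a unitary group.
\end{lemma}

These are the theorems of von Neumann and Stone, see \cite[Section X.1]{RS75} and \cite[Section II.3]{EN00}. The correspondence comes from extending the Cayley transform $(I-\cS)(I+\cS)^{-1}$, and so it is valid over the real numbers.

\begin{lemma}\label{L:uni}
Every orbit of the group generated by a skew-adjoint extension of $\cS$ satisfies \eqref{eq:weak}. If $\overline\cS$ is skew-adjoint, then \eqref{eq:weak} has exactly one solution for each $f_0$.
\end{lemma}
\begin{proof}
For the first statement, move the group onto $\phi$ and differentiate. For the second, let $f$ satisfy \eqref{eq:weak} with $f_0=0$, and put $u(t)=\int_0^tf(\tau)\,d\tau$. The graph of $\cS$ is separable, so the exceptional set in \eqref{eq:weak} can be chosen independently of $\phi$. Hence $u(t)\in D(\cS^*)$ and $\dot u=-\cS^*u=\overline\cS u$ almost everywhere. It follows that $\frac d{dt}\|u\|^2=0$, and so $u=0$ and $f=0$.
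\end{proof}

\end{document}
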